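\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Lang}{\mathcal{L}}

\begin{document}

\title{Restricted Interpolation in Stit Logic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}. We give a short proof of Olkhovikov's theorem that
the logic of Chellas stit and historical necessity for $n$ agents has
the restricted Craig interpolation property exactly when $n \leq 3$.
For the positive part, we write down an interpolant and verify it by
pairing the points of two models. For the negative part, we use a
square of four points. Both parts rest on the same elementary
preservation lemma. The interpolant we obtain depends only on one side
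of the implication and on the set of shared variables.
\end{quote}

\section{Introduction}

Stit logic analyses agency by means of modalities $[j]A$, read `agent
$j$ sees to it that $A$'. Its characteristic principle is the
independence of agents: choices available to different agents can
always be made together. The standard reference is
\cite{belnap}, which contains Xu's axiomatization. Later technical
work on axioms, relational semantics and complexity includes
\cite{balbiani} and \cite{herzig}.

Interpolation in stit logic was investigated by G.~Olkhovikov
\cite{olkhovikov}. He considered valid implications whose two sides
have no agent in common, and proved that all of them have interpolants
iff there are at most three agents. His proof of the positive part
builds a canonical model from inseparable pairs of maximal consistent
sets. This takes a Lindenbaum construction for pairs, a series of
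derivations showing that inseparability is preserved, and a truth
lemma. His proof of the negative part checks, case by case, a
bisimulation between two models with $32$ histories each.

Here we prove the same theorem without this apparatus. The idea is that
a model of a one-agent formula can be summarized by finitely many data:
which valuations of the shared variables occur in it, which of them is
actual, and to which sets of them the agent can confine the outcome.
Any model that fits the summary can be merged with the original one, so
the disjunction of all the summaries is an interpolant. With two agents
on each side interpolation fails, because formulas about the outcome of
a game of matching pennies cannot tell which two agents are playing.

Several ingredients are borrowed. The two implications that serve as
counterexamples come from \cite{olkhovikov}. So do the observation that
for $n \leq 3$ one side has at most one agent $k$, and the use of
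formulas $\Diamond[k]D$ to separate the sides. Our way of merging
models is a variant of the bisimulation product of M.~Marx \cite{marx}
(see \cite[Section 3]{six} for an exposition). The difference is that
we take the choices of each agent from just one factor, and so need no
bisimulation for the action modalities. Forming a disjunction of finite
descriptions of models is a device familiar from modal normal forms
\cite{fine}.

Section \ref{S:prelim} fixes the notation and proves two standard
lemmas. Sections \ref{S:positive} and \ref{S:negative} contain the
positive and the negative part of the theorem. Section \ref{S:further}
notes the additional information given by the proof and recovers the
accompanying results of \cite{olkhovikov}. Section \ref{S:conclusion}
concludes.

\section{Preliminaries}\label{S:prelim}

Let $Ag = \{1,\ldots,n\}$, where $n \geq 1$, and let $V$ be a set of
propositional variables. Formulas are given by the grammar
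$$
A := p \mid \bot \mid A \to A \mid \Box A \mid [j]A
\qquad (p \in V,\ j \in Ag),
$$
with $\Diamond$ and the other Boolean connectives defined as usual. We
write $|A|$ for the set of variables and $Ag(A)$ for the set of agents
occurring in $A$, and likewise for sets of formulas. For
$G \subseteq Ag$ and $P \subseteq V$, the language $\Lang^G_P$ consists
of the formulas $A$ with $Ag(A) \subseteq G$ and $|A| \subseteq P$.

A \emph{stit model} is based on a non-empty partially ordered set of
\emph{moments}, in which any two moments have a common lower bound and
the predecessors of any moment form a chain. Maximal chains are called
\emph{histories}, and $H_m$ is the set of histories containing $m$. At
each moment $m$, each agent is assigned a partition of $H_m$ into
\emph{cells}, subject to two conditions. First, histories that share a
moment later than $m$ lie in the same cell. Second, if one cell is
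selected for each agent, the selected cells have a common element.
Variables receive truth values at the pairs $(m,h)$ with $h \in H_m$.
The formula $\Box A$ is true at $(m,h)$ iff $A$ is true at $(m,h')$ for
all $h' \in H_m$, and $[j]A$ is true at $(m,h)$ iff $A$ is true at
$(m,h')$ for all $h'$ in the cell of $j$ at $m$ that contains $h$. A
formula is \emph{valid} iff it is true at every such pair in every stit
model.

\begin{definition}\label{D:rcip}
An \emph{interpolant} for $A \to B$ is a formula
$C \in \Lang^{Ag(A) \cup Ag(B)}_{|A| \cap |B|}$ such that $A \to C$ and
$C \to B$ are valid. The \emph{Restricted $n$-Craig Interpolation
Property}, $(RCIP)_n$, says that, for any $V$, every valid implication
$A \to B$ in $\Lang^{Ag}_V$ with $Ag(A) \cap Ag(B) = \emptyset$ has an
interpolant.\footnote{In \cite{olkhovikov} this definition is worded in
terms of provability in the following system: classical propositional
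logic, S5 for $\Box$ and each $[j]$, $\Box A \to [j]A$, and
$\bigwedge_i\Diamond[j_i]A_i \to \Diamond\bigwedge_i[j_i]A_i$ for
pairwise distinct $j_i$, with modus ponens and necessitation for
$\Box$. By Xu's theorem, a formula is provable in this system iff it is
valid (\cite[Ch.~17]{belnap}; see \cite[Section 2]{balbiani} for this
formulation). That theorem is also presupposed in \cite{olkhovikov}. We
use it only to identify the two wordings.}
\end{definition}

Evaluating a formula never takes us away from the given moment. As is
well known (cf.\ \cite{balbiani,herzig}), one can therefore dispense
with time.

\begin{definition}
A \emph{choice model} $\M = \langle W, (\Pi_j)_{j \in Ag}, v\rangle$
consists of a non-empty set $W$ of \emph{points}, a valuation
$v: V \to 2^W$, and partitions $\Pi_j$ of $W$ into non-empty
\emph{$j$-cells}, such that
\begin{equation}\label{IA}\tag{IA}
X_1 \cap \ldots \cap X_n \neq \emptyset
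\quad\text{for all } X_1 \in \Pi_1, \ldots, X_n \in \Pi_n.
\end{equation}
We set $\M,x \models \Box A$ iff $A$ holds throughout $W$, and
$\M,x \models [j]A$ iff $A$ holds throughout the $j$-cell of $x$. The
atomic and Boolean clauses are the usual ones.
\end{definition}

\begin{lemma}\label{L:moment}
A formula is valid iff it holds at every point of every choice model.
\end{lemma}
\begin{proof}
A moment $m$ of a stit model determines a choice model on $H_m$, in
which $h$ satisfies exactly the formulas true at $(m,h)$. Every choice
model arises in this way. Indeed, place the elements of $W$ as pairwise
incomparable moments above a new root $m$, identify the history
$\{m,x\}$ with $x$, and use the given partitions and valuation at $m$.
At the other moments use the one-cell partitions and any valuation.
Distinct histories share only the root, so this is a stit model.
\end{proof}

From now on, `model' means `choice model'. Our only tool is the usual
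invariance of truth under bounded morphisms \cite[Ch.~2]{blackburn}.

\begin{lemma}\label{L:map}
Let $f$ map the points of $\M$ onto the points of $\M'$. Suppose that
$f$ preserves the truth values of the variables in $P$ and that, for
each $j \in G$, it maps every $j$-cell onto a $j$-cell. Then, for all
$D \in \Lang^G_P$ and all points $x$ of $\M$,
$$
\M,x \models D \Leftrightarrow \M',f(x) \models D.
$$
\end{lemma}
\begin{proof}
By induction on $D$. The atomic and Boolean cases are immediate. The
case of $\Box$ follows from the surjectivity of $f$, and the case of
$[j]$ from the fact that $f$ maps the $j$-cell of $x$ onto the $j$-cell
of $f(x)$.
\end{proof}

\section{The case $n \leq 3$}\label{S:positive}

\begin{theorem}\label{T:positive}
If $n \leq 3$, then $(RCIP)_n$ holds.
\end{theorem}

We first define the summaries mentioned in the Introduction. Fix
formulas $A$ and $B$ with no common agent, such that $A$ contains at
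most one agent, and put $P := |A| \cap |B|$. Conjunctions and
disjunctions below are written in a fixed order and without
repetitions, the empty ones being $\top$ and $\bot$, respectively.

For a point $x$ of a model, let $\delta(x)$ be the conjunction of those
literals $p$, $\neg p$ with $p \in P$ that are true at $x$. For a set
$X$ of points, let $\delta(X) := \bigvee_{x \in X}\delta(x)$. Thus a
point $y$ of any model satisfies $\delta(X)$ iff
$\delta(y) = \delta(x)$ for some $x \in X$. Given a point $w$ of
$\M = \langle W,(\Pi_j),v\rangle$, we set
$$
\chi(\M,w) := \delta(w) \;\wedge\;
\bigwedge_{x \in W}\Diamond\delta(x) \;\wedge\;
\Box\delta(W) \;\wedge
\bigwedge_{k \in Ag(A),\ X \in \Pi_k}\Diamond[k]\delta(X).
$$
This formula belongs to $\Lang^{Ag(A)}_P$ and is true at $w$. Since $P$
is finite, there are altogether only finitely many formulas
$\delta(x)$, hence finitely many formulas $\delta(X)$, and hence
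finitely many formulas $\chi(\M,w)$.

\begin{lemma}\label{L:merge}
If $\M,w \models A$ and $\M',w' \models \chi(\M,w) \wedge \neg B$, then
$A \wedge \neg B$ holds at a point of some model.
\end{lemma}
\begin{proof}
Let $\M' = \langle W',(\Pi'_j),v'\rangle$, and consider the set
$$
U := \{ (x,y) \in W \times W' \mid \delta(x) = \delta(y) \}
$$
with its projections $f: U \to W$ and $g: U \to W'$. The first three
parts of $\chi(\M,w)$, being true at $w'$, tell us in turn that
$(w,w') \in U$, that $f$ is onto, and that $g$ is onto.

We define a model $\N$ on $U$ by interpreting the symbols of $A$
through $f$ and all other symbols through $g$. That is, a variable has
at $(x,y)$ the value it has at $x$ if it belongs to $|A|$, and the
value it has at $y$ otherwise. The $j$-cells are the sets $f^{-1}(X)$
with $X \in \Pi_j$ if $j \in Ag(A)$, and the sets $g^{-1}(Y)$ with
$Y \in \Pi'_j$ otherwise.

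We must check \eqref{IA}. If $Ag(A) = \emptyset$, it is inherited from
$\M'$, since $g$ is onto. Otherwise $Ag(A) = \{k\}$, and we are given a
$k$-cell $f^{-1}(X)$ and $j$-cells $g^{-1}(Y_j)$ for $j \neq k$. As
$\M',w' \models \Diamond[k]\delta(X)$, there is a cell
$Y_k \in \Pi'_k$ throughout which $\delta(X)$ holds. By \eqref{IA} for
$\M'$, there is a point $y \in Y_1 \cap \ldots \cap Y_n$. Since $y$
satisfies $\delta(X)$, we have $(x,y) \in U$ for some $x \in X$, and
this pair lies in all the given cells.

Lemma \ref{L:map} applies to $f$ and the symbols of $A$ by
construction. It also applies to $g$ and the symbols of $B$, because no
agent of $B$ occurs in $A$, and the two coordinates of a pair in $U$
agree on $|A| \cap |B|$. Hence $\N,(w,w') \models A \wedge \neg B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:positive}]
Let $A \to B$ be valid, with $Ag(A) \cap Ag(B) = \emptyset$. Since
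$n \leq 3$, one of the two formulas contains at most one agent. We may
assume that it is $A$, for the negation of an interpolant for
$\neg B \to \neg A$ is an interpolant for $A \to B$. Consider the
finite disjunction
$$
C := \bigvee\{ \chi(\M,w) \mid \M,w \models A \} \in \Lang^{Ag(A)}_P.
$$
The implication $A \to C$ is valid because $\chi(\M,w)$ is true at $w$.
The implication $C \to B$ is valid because Lemma \ref{L:merge} would
turn a countermodel to it into a countermodel to $A \to B$.
\end{proof}

\section{The case $n > 3$}\label{S:negative}

\begin{theorem}\label{T:negative}
If $n > 3$, then $(RCIP)_n$ fails.
\end{theorem}
\begin{proof}
Let $V = \{p,q,r\}$ and, as in \cite{olkhovikov}, let
$$
A := \Diamond([1]p \wedge [2](p \to q)), \qquad
B := \neg\Diamond([3]r \wedge [4](r \to \neg q)).
$$
In a model of $A \wedge \neg B$, agents $1,2,3,4$ would have cells
throughout which $p$, $p \to q$, $r$, $r \to \neg q$ hold,
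respectively. By \eqref{IA} these cells would have a common point,
which is impossible. So $A \to B$ is valid.

Now consider the following square of four points, each labelled with
the variables true at it:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|}
\hline
p,\,q,\,r & \;\;p,\,r\;\; \\ \hline
\text{none} & q \\ \hline
\end{array}
$$
For $i \neq j$, let $\M_{ij}$ be the model on this square in which the
$i$-cells are the rows, the $j$-cells are the columns, and every other
agent has a single cell. Each row meets each column, so \eqref{IA}
holds. The top row and the left column show that $A$ is true everywhere
in $\M_{12}$. The top row and the right column show that $B$ is false
everywhere in $\M_{34}$.

Let $\T$ be a two-point model in which $q$ is true at exactly one point
and every agent has a single cell. Map each point of the square to the
point of $\T$ with the same value of $q$. Both values of $q$ occur in
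every row and in every column, so every cell of $\M_{ij}$ is mapped
onto the whole of $\T$. By Lemma \ref{L:map}, each formula in
$\Lang^{Ag}_{\{q\}}$ is therefore true at the same points in $\M_{12}$
as in $\M_{34}$. But an interpolant for $A \to B$ would be such a
formula, true everywhere in $\M_{12}$ and nowhere in $\M_{34}$.
\end{proof}

\section{Further developments}\label{S:further}

In Section \ref{S:positive}, the bound on $n$ served only to find a
side with at most one agent, and $B$ entered the definition of $C$ only
through $P$. The proof thus yields the following uniform version of
Theorem \ref{T:positive}.

\begin{corollary}\label{C:uniform}
Let $n$ be arbitrary, let $A$ contain at most one agent, and let
$P \subseteq |A|$. Then a single formula $C \in \Lang^{Ag(A)}_P$ is an
interpolant for all valid implications $A \to B$ with
$Ag(A) \cap Ag(B) = \emptyset$ and $|A| \cap |B| = P$.
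\end{corollary}

The remaining results of this section are due to Olkhovikov
\cite{olkhovikov}. To begin with, Theorem \ref{T:negative} also refutes
unrestricted Craig interpolation for $n > 3$, that is, the property
obtained from Definition \ref{D:rcip} by allowing $A$ and $B$ to share
agents.

Next, write $\Gamma \vdash C$ iff $A \to C$ is valid for some finite
conjunction $A$ of members of $\Gamma$. Call a pair $(\Gamma,\Delta)$
\emph{inseparable} iff $\Gamma$ and $\Delta$ have no common agent and
no $C \in \Lang^{Ag(\Gamma) \cup Ag(\Delta)}_{|\Gamma| \cap |\Delta|}$
satisfies both $\Gamma \vdash C$ and $\Delta \vdash \neg C$. The
\emph{Restricted $n$-Robinson Consistency Property} says that
$\Gamma \cup \Delta \nvdash \bot$ for all inseparable pairs.

\begin{corollary}
The Restricted $n$-Robinson Consistency Property holds iff $n \leq 3$.
\end{corollary}
\begin{proof}
If $\Gamma \cup \Delta \vdash \bot$, then $A \to \neg B$ is valid for
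some finite conjunctions $A$ and $B$ of members of $\Gamma$ and
$\Delta$, respectively. If $n \leq 3$ and the two sets have no common
agent, this implication has an interpolant, so $(\Gamma,\Delta)$ is not
inseparable. For $n > 3$, the formulas of Section \ref{S:negative} give
an inseparable pair $(\{A\},\{\neg B\})$ with
$\{A,\neg B\} \vdash \bot$.
\end{proof}

Finally, one may regard agent names as non-logical symbols and require
that the interpolant lie in $\Lang^{Ag(A) \cap Ag(B)}_{|A| \cap |B|}$.
This gives the \emph{strong} versions of restricted and unrestricted
interpolation. For these we keep the argument of \cite{olkhovikov},
which is one more application of Lemma \ref{L:map}.

\begin{theorem}
If $n > 1$, then strong interpolation fails, even in its restricted
version.
\end{theorem}
\begin{proof}
The implication $\Diamond[1]q \to \neg\Diamond[2]\neg q$ is valid by
\eqref{IA}. Let $\T_i$ be obtained from $\T$ by splitting the cell of
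agent $i$ into two singletons. The antecedent is true everywhere in
$\T_1$, and the consequent is false everywhere in $\T_2$. By Lemma
\ref{L:map} for the identity map and $G = \emptyset$, each formula in
$\Lang^{\emptyset}_{\{q\}}$ is true at the same points in both models.
Hence no such formula is an interpolant.
\end{proof}

\section{Conclusion}\label{S:conclusion}

Theorems \ref{T:positive} and \ref{T:negative} together show that
$(RCIP)_n$ holds iff $n \leq 3$, and the proofs explain the threshold.
To merge two models while keeping the agents independent, one has to
control which valuations occur in the intersections of the cells on one
side. If that side has a single agent, these intersections are just its
cells, and the formulas $\Diamond[k]\delta(X)$ say enough about them.
If it has two agents, the square shows that they can jointly settle $q$
without any formula in $q$ alone revealing this. Restricted
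interpolation can therefore fail only when each side has at least two
agents, which first becomes possible at $n = 4$.

\end{document}
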